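\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[A short proof of the Messuti--Schacht theorem]
{On dense graphs of given odd girth:\\ a short proof of the Messuti--Schacht theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Messuti and Schacht states that an $n$-vertex graph with odd
girth at least $2k+1$ and minimum degree above $\frac{3n}{4k}$ has a
homomorphism to the cycle of length $2k+1$. The cases $k=2$ and $k=3$ are due
to H\"aggkvist and to H\"aggkvist and Jin. We give a short, self-contained
proof for all $k\geq 2$. Two degree counts along closed walks show that in an
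edge-maximal graph of this kind no vertex has three neighbours with pairwise
different neighbourhoods. Identifying vertices with equal neighbourhoods
therefore leaves only paths and cycles.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this note are finite and simple. We write $N(v)$ for the
neighbourhood of a vertex~$v$, $\delta(G)$ for the minimum degree of a
graph~$G$, and $C_r$ for the cycle with $r$ edges. A graph $G$ is
\emph{homomorphic} to a graph~$H$ if some map $V(G)\to V(H)$ sends edges to
edges. The \emph{odd girth} of $G$ is the length of its shortest odd cycle,
and it is infinite if $G$ is bipartite.

By the work of Andr\'asfai, Erd\H os, and S\'os~\cite{AES74}, an $n$-vertex
graph of odd girth at least $2k+1$ is bipartite once its minimum degree exceeds
$\frac{2n}{2k+1}$. Somewhat below this bound the role of a single edge as the
target is taken over by~$C_{2k+1}$. H\"aggkvist~\cite{Hae82} proved this for
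$k=2$ (see~\cite{WYZ24} for another proof), H\"aggkvist and Jin~\cite{HJ98} for
$k=3$, and Messuti and Schacht~\cite{MS15} in general. The last paper also
reports similar unpublished results of Brandt and Ribe-Baumann.

\begin{theorem}[Messuti \& Schacht]\label{thm:main}
Let $k\geq2$ and let $G$ be an $n$-vertex graph with odd girth at least $2k+1$
and $\delta(G)>\frac{3n}{4k}$. Then $G$ is homomorphic to $C_{2k+1}$.
\end{theorem}

The inequality has to be strict, because of the M\"obius ladder $M_{4k}$, which
arises from $C_{4k}$ by joining all pairs of opposite vertices. Later work
concerns smaller degrees and larger targets (see, e.g.,~\cite{ES20,LS19}). In
particular, Lu and Wang~\cite{LW26} recently showed that
$\delta(G)>\frac{4n}{6k-1}$ suffices for a homomorphism to~$M_{4k}$.

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The proof
in~\cite{MS15} excludes induced hexagons with one diagonal, then excludes a
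family of subdivided tetrahedra by a case analysis of an extremal one, and
finally shows that a maximal blow-up of $C_{2k+1}$ covers all vertices. We show
instead that an edge-maximal~$G$ collapses to a graph of maximum degree at most
two when vertices with the same neighbourhood are identified. The two
configurations we exclude consist of walks, whose vertices are counted with
multiplicity. As a result we never need to know how two paths intersect, and
neither an extremal tetrahedron nor a blow-up has to be chosen.

Several ingredients come from earlier work. The use of edge-maximality and the
degree count on a cycle of length $4k$ are taken from~\cite{MS15}, where such a
cycle with three consecutive diagonals is excluded and this fact is traced
to~\cite[Lemma~2]{HJ98}. Lemma~\ref{lem:diagonals} below refines the parity
argument used there, and the configuration in Lemma~\ref{lem:three} is a
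relative of the tetrahedra of~\cite{MS15}. The triples in
Observation~\ref{obs}\ref{it:even} are the ``diagonal triples'' of~\cite{LW26},
where degree counts with $6k-1$ terms also appear. Identifying vertices with
equal neighbourhoods is standard for dense triangle-free graphs (see,
e.g.,~\cite{BT}). No result of these papers is assumed.

\section{Forbidden configurations}\label{sec:forbidden}

This section contains the two lemmas from which Theorem~\ref{thm:main} is
derived in Section~\ref{sec:proof}. Throughout, $k\geq 2$ and $G$ is a graph
satisfying the hypotheses of the theorem. Since a closed walk of odd length
contains an odd cycle, every such walk in $G$ has length at least $2k+1$.

We regard a closed walk $W=v_0v_1\dots v_{\ell-1}v_0$ as a cyclic sequence with
\emph{positions} in $\mathbb Z/\ell\mathbb Z$. The neighbours of a vertex $x$
on a walk, or in any sequence of vertices, are always counted by position, that
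is, with multiplicity. The degrees in a sequence of $\ell$ vertices add up to
more than $\frac{3\ell}{4k}n$, so by averaging
\begin{equation}\label{eq:count}
	\text{some vertex of $G$ has more than $\tfrac{3\ell}{4k}$ neighbours in the sequence.}
\end{equation}
If $x$ has $t\geq2$ neighbours on a closed walk $W$, then they cut $W$ into $t$
subwalks, which we call \emph{arcs}.

\begin{observation}\label{obs}
Let $x$ be a vertex and let $W$ be a closed walk in $G$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{it:odd} If $W$ has length $2k+1$, then $x$ has at most two
neighbours on~$W$. If it has two, then they are two steps apart on $W$.
\item\label{it:even} If $W$ has length $4k$ and $x$ has at least three
neighbours on $W$, not all at positions of the same parity, then their
positions are exactly $m-1$, $m+1$, and $m+2k$ for some~$m$.
\end{enumerate}
\end{observation}

\begin{proof}
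An odd arc forms an odd closed walk with $x$, so its length is at least $2k-1$.
In particular, every arc has length at least two. In~\ref{it:odd}, if $x$ has
two or more neighbours on $W$, there is an odd arc, and in~\ref{it:even} there
are two odd arcs. In both cases the remaining arcs have total length at most
two. Hence the arc lengths are $2k-1,2$ in~\ref{it:odd} and $2k-1,2k-1,2$
in~\ref{it:even}.
\end{proof}

\subsection{Closed walks with two diagonals}
A \emph{diagonal} of a closed walk $v_0\dots v_{4k-1}v_0$ is a pair of
positions $\{i,i+2k\}$ such that $v_iv_{i+2k}$ is an edge of~$G$.

\begin{lemma}\label{lem:diagonals}
No closed walk of length $4k$ in $G$ has two diagonals.
\end{lemma}

\begin{proof}
Suppose that $W=v_0\dots v_{4k-1}v_0$ has two diagonals. By~\eqref{eq:count}
some vertex~$x$ has at least four neighbours on $W$, and by
Observation~\ref{obs}\ref{it:even} their positions all have the same parity.

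Consider either of the diagonals, and shift the indices so that it is
$\{0,2k\}$. It splits $W$ into two closed walks of length $2k+1$, both of which
contain the positions $0$ and~$2k$. By Observation~\ref{obs}\ref{it:odd}, the
vertex $x$ has exactly two neighbours on each of them, two steps apart, and
none at $0$ or $2k$. So the neighbours of $x$ on $W$ are at the positions
\[
	r,\quad r+2,\quad -s-2,\quad -s
\]
for some $r,s\in\{1,\dots,2k-3\}$ of the same parity. Reversing $W$ if
necessary, we may assume $r\leq s$. The closed walk
\[
	x\,v_rv_{r-1}\dots v_0\,v_{2k}v_{2k+1}\dots v_{4k-s-2}\,x
\]
has odd length $2k+1+r-s$, which forces $r=s$. In other words, \emph{the
diagonal joins the midpoints of two opposite arcs, and the other two arcs have
length two}.

The same holds for the second diagonal, which must belong to the other pair of
opposite arcs. Thus all four arcs have length two and $4k=8$. This proves the
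lemma for $k\geq3$.

For $k=2$ we have shown that, up to a shift of the indices, two diagonals of a
closed walk of length eight can only be $\{0,4\}$ and $\{2,6\}$, and that in
this case some vertex $x$ is adjacent to $v_1$, $v_3$, $v_5$, and~$v_7$. But
then $xv_3v_4v_0v_1v_2v_6v_7x$ is a closed walk of length eight in which the
edges $xv_1$ and $v_0v_7$ give the diagonals $\{0,4\}$ and $\{3,7\}$, a
contradiction.
\end{proof}

\subsection{Three odd cycles through one vertex}
In the next configuration a second degree count produces a closed walk with two
diagonals.

\begin{lemma}\label{lem:three}
No vertex of $G$ has three neighbours that are pairwise joined by walks of
length $2k-1$.
\end{lemma}

\begin{proof}
Suppose that $a,b,c\in N(z)$ are joined by walks $P_{ab}$, $P_{bc}$,
and~$P_{ca}$ of length $2k-1$. Adding $z$ turns them into closed walks
$C_{ab}$, $C_{bc}$, and~$C_{ca}$ of length $2k+1$, and by
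Observation~\ref{obs}\ref{it:odd} no vertex has more than two neighbours on any
of these. Let $W$ be the closed walk $P_{ab}P_{bc}P_{ca}$ of length $6k-3$, and
let $S$ be the sequence formed by the $6k-3$ terms of $W$ and two copies
of~$z$. Since $3(6k-1)>16k$, it follows from~\eqref{eq:count} that some vertex
$x$ has at least five neighbours in~$S$.

Apart from the inner vertices of $P_{ca}$, the sequence $S$ is covered, with
multiplicity, by $C_{ab}$ and $C_{bc}$, which account for at most four of these
neighbours. Hence $x$ has a neighbour in the interior of $P_{ca}$ and, by
symmetry, in the interiors of $P_{ab}$ and $P_{bc}$. Choose one on each of the
three walks. The chosen positions cut $W$ into three subwalks, and since $W$
has odd length, so does one of them. By symmetry we may assume that it is the
one running from $P_{ab}$ through $b$ into~$P_{bc}$.

Now consider the closed walk
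\[
	D=zP_{ab}P_{bc}z=v_0v_1\dots v_{4k-1}v_0\,,
	\qquad\text{where $v_0=z$ and $v_{2k}=b$.}
\]
It has the diagonal $\{0,2k\}$, and two of the chosen neighbours lie on $D$ at
positions $i,j\notin\{0,2k\}$ of different parity. Removing the $4k$ terms of
$D$ from $S$ leaves one copy of $z$ and the inner vertices of $P_{ca}$. These
lie on $C_{ca}$, so $x$ has at least $5-2=3$ neighbours on~$D$.

By Observation~\ref{obs}\ref{it:even}, the neighbours of $x$ on $D$ are at the
positions $m-1$, $m+1$, and $m+2k$ for some $m$. The first two have the same
parity, so $m+2k\in\{i,j\}$ and therefore $m\notin\{0,2k\}$. Replacing $v_m$ by
$x$ now gives a closed walk of length $4k$ with the two diagonals $\{0,2k\}$
and $\{m,m+2k\}$, contrary to Lemma~\ref{lem:diagonals}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding edges preserves the degree condition, and a homomorphism of the larger
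graph is also one of $G$. So we may assume that $G$ is \emph{edge-maximal},
meaning that every new edge would create an odd cycle of length at most $2k-1$.

Call two vertices \emph{twins} if they have the same neighbourhood in $G$.
Choose one representative from each class of twins, and let $H$ be the subgraph
they induce. Replacing an end of an edge by a twin gives an edge again. Hence
sending each vertex to its representative is a homomorphism from $G$ to~$H$.

Let $a$ and $b$ be distinct vertices of $H$ with a common neighbour $z$. They
are not twins, so without loss of generality there is a vertex
$y\in N(b)\setminus N(a)$ in~$G$, and $y\neq a$ because $G$ has no triangle. By
edge-maximality, $G$ contains a path from $a$ to $y$ of even length at most
$2k-2$. Appending the edge $yb$ gives a walk from $a$ to $b$ of odd length at
most $2k-1$. Its length is exactly $2k-1$, since it forms an odd closed walk
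with~$z$.

Lemma~\ref{lem:three} now shows that $H$ has maximum degree at most two. So
every component of $H$ is a path, an even cycle, or an odd cycle of length at
least $2k+1$. Paths and even cycles map to a single edge of $C_{2k+1}$. An odd
cycle of length at least $2k+1$ maps to $C_{2k+1}$ by going around it once and
then back and forth along an edge. Thus $H$, and with it $G$, is homomorphic
to~$C_{2k+1}$.
\end{proof}

\section{Concluding remarks}

\subsection*{The role of the degree condition}
The minimum degree entered only through two consequences of~\eqref{eq:count}:
among any $4k$ vertices some four have a common neighbour, and among any $6k-1$
vertices some five do, with repetitions allowed in both cases. The second
property already follows from $\delta(G)>\frac{4n}{6k-1}$. So the full
hypothesis is needed only for Lemma~\ref{lem:diagonals}, whose conclusion
plainly fails in the extremal graph~$M_{4k}$.

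\subsection*{An open question}
By the previous remark, an edge-maximal graph of odd girth at least $2k+1$ with
$\delta(G)>\frac{4n}{6k-1}$ is homomorphic to $C_{2k+1}$ unless it contains a
closed walk of length $4k$ with two diagonals. This is the degree bound in the
theorem of Lu and Wang~\cite{LW26}. Can the remaining case be treated by
counting along walks as well, so as to give a comparably short proof of their
theorem?

\end{document}
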